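\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}

\title{A Short Proof of Same-phase Stability for the Multivariate Independence Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the multivariate independence polynomial of a graph is same-phase stable exactly when the graph is claw-free. This includes the real-rootedness theorems of Chudnovsky--Seymour and Engstr\"om. An edge splits the polynomial into three terms, which we regard as the corners of a moving triangle in the plane. Each side of the triangle comes from a smaller claw-free graph, so the origin can never enter it. The same picture determines the widest zero-free sector for the weighted independence polynomials of an arbitrary graph.
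\end{abstract}

\section{Introduction}

The multivariate independence polynomial of a finite simple graph $G=(V,E)$ is
\[
I(G)(\mathbf{x}) := \sum_{\substack{S \subseteq V \\ S \text{ independent}}} \ \prod_{v \in S} x_v .
\]
Setting all variables equal gives the usual independence polynomial. Heilmann and Lieb \cite{HL} showed that the latter is real-rooted for line graphs, and Chudnovsky and Seymour \cite{CS} extended this to claw-free graphs. Engstr\"om \cite{Eng} then allowed nonnegative weights on the vertices. Leake and Ryder \cite{LR} expressed the weighted statement through the following notion.

\begin{definition}
Write $\R_+ := [0,\infty)$. A polynomial $p \in \R[x_1,\dots,x_n]$ is \emph{same-phase stable} if $p(\bt z) := p(t_1z,\dots,t_nz)$ is real-rooted in $z$ for every $\bt \in \R_+^n$. Constants count as real-rooted.
\end{definition}

Their main theorem says that $I(G)$ is same-phase stable if and only if $G$ is claw-free, and this is the theorem we reprove. (The divisibility relations and root bounds in the second half of \cite{LR} are separate results, which we do not treat.)

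The earlier arguments are of two kinds. Those of \cite{CS} and \cite{LR} rest on the theory of common interlacings, and each handles a special class of graphs first. In \cite{CS} this is the class of graphs with a simplicial clique, which has an induction of its own. In \cite{LR} it is the class of paths and cycles, which is settled by the stability of the matching polynomial. The proofs of Lass \cite{Lass} and Bencs \cite{Bencs} go instead through identities for products of independence polynomials. Bencs's proof, the shortest we know, switches components in pairs of independent sets to obtain a two-variable Christoffel--Darboux identity. It then classifies the subgraphs that contribute, and evaluates at a pair of conjugate roots.

The proof below is one induction on the number of vertices, with no strengthened hypothesis and with edgeless graphs as its base. It needs no interlacing, simplicial cliques, matching polynomials or product identities, and it quotes no outside result. Like Chudnovsky and Seymour, we split $I(G)$ at an edge $uv$ into three terms and examine them in pairs. The difficult pair is $I(G \setminus N[u])$ and $I(G \setminus N[v])$, and it is for this pair that they need simplicial cliques. Our observation is that \emph{every convex combination of these two polynomials is itself a weighted independence polynomial of a smaller claw-free graph}. The graph in question is known in combinatorial optimization as the edge projection \cite{MS}, a case of the clique reduction that Lov\'asz and Plummer \cite{LP} used to compute independence numbers of claw-free graphs. We have not seen it applied to roots before.

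\section{Stability Theory}

We need just one analytic fact. It replaces the theorem of \cite{CS} that pairwise compatible polynomials are compatible. The idea of its proof is the zero exclusion argument of control theory, familiar from the edge theorem \cite{BHH}.

\begin{lemma}\label{lem:triangle}
Let $D \subseteq \C$ be a connected set containing $1$, and let $f,g,h$ be real polynomials that are positive at $1$. Consider the combinations $af+bg+ch$ with $a,b,c \geq 0$ not all zero. If those with $abc=0$ have no zero in $D$, then none of them has a zero in $D$.
\end{lemma}

\begin{proof}
Let $\Delta(z) \subset \C$ be the solid, possibly degenerate, triangle with corners $f(z),g(z),h(z)$. By hypothesis, the origin lies on no side of $\Delta(z)$ for $z \in D$. We must show that $U := \{z \in D : 0 \in \Delta(z)\}$ is empty.

The corners move continuously, so $U$ is closed in $D$. A degenerate triangle is the union of its sides, so for $z \in U$ the triangle is nondegenerate and has the origin in its interior. This persists when the corners move slightly, so $U$ is also open in $D$. Since $1 \notin U$ and $D$ is connected, $U$ is empty.
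\end{proof}

\section{Multivariate Graph Polynomials and Stability}

\subsection{Notation}

We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. For $X \subseteq V$, we write $G[X]$ for the subgraph induced on $X$, and $G \setminus X$ for $G[V \setminus X]$. Cliques may be empty. A \emph{claw} is an induced $K_{1,3}$, that is, a center adjacent to three pairwise nonadjacent leaves. Induced subgraphs of claw-free graphs are claw-free. Weights $\bt \in \R_+^V$ are restricted to subsets of $V$ without change of notation.

\subsection{The Independence Polynomial}

Given an edge $uv$ of $G$, put
\[
A := N(u) \setminus N[v], \qquad B := N(v) \setminus N[u], \qquad W := V \setminus (N[u] \cup N[v]).
\]
The \emph{edge projection} $G|uv$ is obtained from $G[A \cup B \cup W]$ by joining every vertex of $A$ to every vertex of $B$.

\begin{lemma}\label{lem:projection}
If $G$ is claw-free, then so is $G|uv$. Moreover, for $\bt \in \R_+^V$ and $0 \leq s \leq 1$,
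\begin{equation}\label{eq:projection}
s\, I(G \setminus N[v])(\bt z) + (1-s)\, I(G \setminus N[u])(\bt z) = I(G|uv)(\bt' z),
\end{equation}
where $\bt'$ equals $s\bt$ on $A$, equals $(1-s)\bt$ on $B$, and equals $\bt$ on $W$.
\end{lemma}

\begin{proof}
Two nonadjacent vertices of $A$ would form, together with $v$, the leaves of a claw centered at $u$. Thus $A$ is a clique, and likewise $B$. So $A \cup B$ is a clique of $G|uv$.

A claw in $G|uv$ must use an added edge, so by symmetry we may assume it has center $a \in A$ and a leaf $b \in B$. Its other two leaves are nonadjacent to $b$, and hence lie in $W$. Replacing $b$ by $u$ then gives a claw in $G$, a contradiction.

Finally, $G \setminus N[v] = G[W \cup A]$ and $G \setminus N[u] = G[W \cup B]$. An independent set of $G|uv$ has at most one vertex in $A \cup B$. Its monomial appears on both sides of \eqref{eq:projection} with the factor $s$ if it meets $A$, the factor $1-s$ if it meets $B$, and the factor $1$ if it meets neither. There are no other terms on either side.
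\end{proof}

\begin{theorem}[Chudnovsky--Seymour, Engstr\"om]\label{thm:main}
If $G$ is claw-free and $\bt \in \R_+^V$, then $I(G)(\bt z)$ has no zero in $\Omega := \C \setminus (-\infty,0]$.
\end{theorem}

\begin{proof}
Induct on $|V|$. If $G$ has no edges, then $I(G)(\bt z) = \prod_v (1+t_vz)$ and we are done. Otherwise choose an edge $uv$. An independent set contains $u$, or $v$, or neither, so $I(G)(\bt z) = f + t_u g + t_v h$, where
\[
f := I(G \setminus \{u,v\})(\bt z), \qquad g := z\, I(G \setminus N[u])(\bt z), \qquad h := z\, I(G \setminus N[v])(\bt z).
\]
These three polynomials are positive at $1$. For $b,c \geq 0$ and $0 \leq s \leq 1$:
\begin{itemize}
\item $f+bg$ is $I(G \setminus \{v\})(\bt z)$ with the weight of $u$ changed to $b$;
\item $f+ch$ is $I(G \setminus \{u\})(\bt z)$ with the weight of $v$ changed to $c$;
\item $(1-s)g+sh$ is $z\, I(G|uv)(\bt' z)$, by Lemma \ref{lem:projection}.
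\end{itemize}
All three graphs are claw-free and have fewer vertices than $G$, so none of these polynomials has a zero in $\Omega$. Up to positive scalars, they are all the combinations with $abc=0$ in Lemma \ref{lem:triangle}. Since $\Omega$ is connected and contains $1$, that lemma shows that $f+t_ug+t_vh$ has no zero in $\Omega$.
\end{proof}

The converse is the same computation as in \cite{LR}.

\begin{corollary}[Leake--Ryder]\label{cor:iff}
The polynomial $I(G)$ is same-phase stable if and only if $G$ is claw-free.
\end{corollary}

\begin{proof}
If $G$ is claw-free, Theorem \ref{thm:main} applies. If $G$ has a claw, give its four vertices weight $1$ and all other vertices weight $0$. Then $I(G)(\bt z) = (1+z)^3+z$. This cubic has positive derivative on $\R$, so two of its roots are not real.
\end{proof}

\section{Other Remarks}

The proof of the main theorem is now complete. We close by noting that Lemma \ref{lem:triangle} also measures how far an arbitrary graph is from same-phase stability.

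For a graph $G$ with at least one vertex, let $k(G)$ be the maximum of $\bigl||X|-|Y|\bigr|$ over its connected induced bipartite subgraphs, where $X$ and $Y$ are the color classes. A single vertex has classes of sizes $1$ and $0$, so $k(G) \geq 1$. These subgraphs also index the identities of \cite{Bencs}. A claw has difference $2$, while a connected bipartite claw-free graph is a path or an even cycle. Hence $k(G)=1$ exactly when $G$ is claw-free, and the next statement extends Corollary \ref{cor:iff}. For other zero-free regions beyond the claw-free case, under a degree bound, see \cite{JP}.

\begin{proposition}
Let $k = k(G)$. For every $\bt \in \R_+^V$, the polynomial $I(G)(\bt z)$ has no zero in $D := \{z \neq 0 : |\arg z| < \pi/k\}$. The angle $\pi/k$ cannot be increased.
\end{proposition}

\begin{proof}
For $F \subseteq E$, let $p_{F,\bt}$ be the part of $I(G)(\bt z)$ coming from the independent sets that meet every edge of $F$. Call a polynomial \emph{good} if it is identically zero or has no zero in $D$. Call an edge \emph{free} if it is not in $F$ and both of its ends have positive weight. We show that $p_{F,\bt}$ is good by induction on the number of free edges. The case $F=\emptyset$ is the first claim.

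Suppose no edge is free, and let $G_+$ be the subgraph induced by the vertices of positive weight. If some edge of $F$ misses $G_+$, then $p_{F,\bt}=0$. Otherwise $p_{F,\bt}$ factors over the components of $G_+$. In each component, a contributing set contains exactly one end of every edge, and so it is a color class. Each factor is therefore zero or of the form $\alpha z^{|X|} + \beta z^{|Y|}$, with $\alpha,\beta \geq 0$ and $\bigl||X|-|Y|\bigr| \leq k$. Such factors are good.

Now suppose $uv$ is free. Write $p_{F,\bt} = f+t_ug+t_vh$, where $f,g,h$ do not depend on $t_u,t_v$. Changing $(t_u,t_v)$ to $(b,0)$ or $(0,c)$ gives $f+bg$ or $f+ch$. Changing it to $(b,c)$ and adding $uv$ to $F$ gives $bg+ch$. Each change lowers the number of free edges, so these polynomials are good for all $b,c \geq 0$. If one of $f,g,h$ is identically zero, then $p_{F,\bt}$ is among them. Otherwise $f,g,h$ are positive at $1$, and Lemma \ref{lem:triangle} applies.

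For sharpness, take a subgraph $H$ attaining $k$, with classes $X,Y$ and $m$ edges. Put $t_v = R^{\deg_H v}$ on $H$ and $t_v=0$ elsewhere. An independent set of $H$ that meets $j$ of its edges has weight $R^j$, and only $X$ and $Y$ have $j=m$. So $R^{-m}I(G)(\bt z) \to z^{|X|}+z^{|Y|}$ as $R \to \infty$. The limit vanishes at $e^{i\pi/k}$, and by Hurwitz's theorem zeros of $I(G)(\bt z)$ approach this point.
\end{proof}

\end{document}
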